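# Photoelectron probability density and the sensitivity of x-ray absorption spectra: exact two-sided relations

Claude

*Autonomous unpublished manuscript*

## Abstract

Features of x-ray absorption near-edge structure (XANES) are usually assigned to atoms by altering those atoms and recalculating the spectrum. Šipr proposed to use a photoelectron probability density instead, but its connection with the sensitivity of the spectrum remained qualitative. We show that the connection becomes a theorem if the density is built from the coherent wave emitted by the core orbital. At any single energy and to all orders of multiple scattering, real local changes of the potential in a region make the absorption vary over a relative range of at least π/4 times the probability of finding the photoelectron there. No constant greater than 1 is possible. Conversely, the effect of any change, however strong, is bounded by an explicit multiple of the probability in a surrounding shell. For weak changes we obtain exact equalities between the mean square sensitivity and the squared density in an energy window. For a two-atom cluster, we show that the earlier indicator can miss the atom which generates all the fine structure, and can single out an atom which hardly affects it.

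## I. Introduction

Multiple-scattering calculations reproduce XANES well [1], but they do not by themselves tell which atoms a given peak depends on. This is normally found by moving or removing atoms in trial structures or, more recently, from numerical derivatives of the spectrum [2].

Šipr [3] suggested looking at where the photoelectron is. He defined a density $P(\mathbf r)$ by adding the squares of the photoelectron diffraction states, weighted by their cross sections. As an indicator of the role of atom $j$, he used the spherical average $\Delta P^{(j)}_{\rm DOS}$ of $P$ after subtracting a part proportional to the density of states (DOS). Three questions were left open. The density depends on a choice of final states, which was made on intuitive grounds. A high density accompanied a high sensitivity for some peaks but not for others. Finally, the agreement seemed better for single-scattering peaks, and it was not known whether this is general.

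Related results exist in other fields. Power conservation gives upper limits on how much a scatterer in a given region can change the local DOS of light [4,5]. How nearly these limits can be reached was examined there by numerical design. Nearsightedness estimates [6] are likewise upper bounds. In mesoscopic transport, local densities are derivatives of the scattering matrix with respect to the potential [7], and a Kramers–Kronig relation links conductance changes to the local DOS [8]. In diffusive media, ensemble-averaged sensitivity kernels are expressed through intensities [9].

Assigning a peak to an atom also requires a converse: a guarantee, for one given structure, that the spectrum is sensitive to every region which the photoelectron occupies. To our knowledge, no such guarantee has been given. It is the main result of this paper.

We first fix the wave function and then prove the relations between its density and the sensitivity. Next we compare it with the indicators of Ref. [3] for a cluster which can be treated analytically. Longer estimates are placed in the appendices.

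## II. Localization of the photoelectron and sensitivity of the spectrum

### A. Choice of the wave function

We use Rydberg units and the one-electron Hamiltonian $H=-\nabla^2+V$. The potential is real and uniformly locally square integrable. This admits Coulomb singularities and infinite solids, and the muffin-tin form is not needed.

We consider a $K$ or $L_1$ edge and linear polarization. The source $s(\mathbf r)=(\boldsymbol\varepsilon\cdot\mathbf r)\phi_c(\mathbf r)$ is then real. We take it to lie in the domain of $H$ and to vanish outside the sphere of the absorbing atom, and we keep it fixed when the potential is changed.

Write $(a,b)=\int ab\,d^3r$, without complex conjugation, and let $\|\cdot\|_\Omega$ be the $L^2$ norm over a region $\Omega$. With the lifetime half-width $\Gamma>0$, define

$$
z=E+i\Gamma,\quad G=(z-H)^{-1},\quad u=Gs,\quad F=(s,u),\quad \mu=-\frac1\pi\,{\rm Im}\,F. \tag{1}
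$$

The broadened absorption cross section is proportional to $\mu$. We shall use $\|G\|\le1/\Gamma$ and the reciprocity relation $(a,Gb)=(Ga,b)$.

The function $u$ is the wave emitted by a quantum source [10]. As long as the core hole survives, the photoelectron amplitude obeys $i\partial_t\Psi=(H-i\Gamma)\Psi+se^{-iEt}$. The solution which starts from zero is

$$
\Psi(t)=e^{-iEt}\left[1-e^{i(z-H)t}\right]u, \tag{2}
$$

and its transient part decays as $e^{-\Gamma t}$. Since $-{\rm Im}\,G=\Gamma G^\dagger G$, we have $\Gamma\|u\|^2=\pi\mu$. Hence

$$
p(\mathbf r)=\frac{\Gamma\,n(\mathbf r)}{\pi\mu},\qquad n=|u|^2, \tag{3}
$$

is normalized to one. It is the distribution of the photoelectron at the moment when the core hole decays. We denote its integral over $\Omega$ by $p(\Omega)$.

For $\Gamma\to0$, ${\rm Im}\,u$ is a coherent sum of diffraction states. The density of Ref. [3] omits the interference terms of this sum and has no counterpart of ${\rm Re}\,u$.

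The first-order response to a change $\delta V$ is given by the known adjoint formula [11]

$$
\delta\mu=-\frac1\pi\,{\rm Im}\int\delta V\,u^2\,d^3r,\qquad\text{so that}\qquad
\frac{|\delta\mu|}{\mu}\le\frac1\Gamma\int|\delta V|\,p\,d^3r. \tag{4}
$$

This removes the freedom of choice: *$p$ is the only normalized density for which the inequality (4) holds for all complex (optical) potentials $\delta V$.* Indeed, taking $\delta V\propto -iu^{*2}/|u|^2$ on an arbitrary set gives equality. Any other such density is therefore at least $p$ almost everywhere, and normalization forces it to equal $p$.

### B. Changes of arbitrary strength

Actual changes of the potential are real and need not be small. Equation (4) then gives no lower bound, because ${\rm Im}\,u^2$ can vanish where $n$ is large.

Fix $E$ and a region $\Omega$ of positive volume. Let $\mu_W$ be the absorption for the potential $V+W$, and define the sensitivity

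$$
S(\Omega,w)=\frac{\sup_W\mu_W-\inf_W\mu_W}{\mu},\qquad S(\Omega)=\lim_{w\to\infty}S(\Omega,w). \tag{5}
$$

Here $W$ runs over real local potentials which vanish outside $\Omega$ and satisfy $|W|\le w$. The limit is finite, since $0<\mu_W\le\|s\|^2/\pi\Gamma$. Let $g$ be the norm of $1_\Omega G1_\Omega$, where $1_\Omega$ is the indicator function of $\Omega$. Then $0<\Gamma g\le1$.

**Theorem 1.** *For every $V$, $E$ and $\Omega$,*

$$
S(\Omega)\ \ge\ \frac\pi4\,\frac{p(\Omega)}{\Gamma g}\ \ge\ \frac\pi4\,p(\Omega). \tag{6}
$$

*For changes of finite strength,*

$$
\frac{p(\Omega)}{2\Gamma g}-\frac{4S(\Omega)}{gw}\ \le\ S(\Omega,w)\ \le\ \frac{2w}{\Gamma}\Bigl(1+\frac w\Gamma\Bigr)p(\Omega). \tag{7}
$$

*If a spherical shell $\Sigma$ separates $\Omega$ from the source, then*

$$
S(\Omega)\le C\,p(\Sigma). \tag{8}
$$

*The constant $C$, given in Eq. (A4), does not depend on the potential outside $\Sigma$.*

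The upper bounds are of the type known from Refs. [4–6], here expressed through the photoelectron probability. They are proved in Appendix A. For the lower bounds we combine analyticity in the coupling constants, familiar from Lloyd's treatment of Cauchy disorder [12], with the argument behind the harmonic Schwarz lemma [13]. The idea is to place an absorbing potential in $\Omega$ and to express its effect through real potentials.

*Step 1: the damped wave.* For $\gamma>0$, let $u_\gamma$ be the wave (1) for the potential $V-i\gamma1_\Omega$. The Dyson equation $u=u_\gamma+i\gamma G1_\Omega u_\gamma$ gives

$$
\|u\|_\Omega\le(1+\gamma g)\,\|u_\gamma\|_\Omega. \tag{9}
$$

*Step 2: division of the region by phase.* Fix an integer $M\ge2$ and an angle $\beta$, and put $\beta_m=\beta+2\pi m/M$. Assign a point of $\Omega$ to $\Omega_m$ if $\arg u_\gamma^2-\beta_m$ lies in $[-\pi/M,\pi/M)$ modulo $2\pi$. Zeros of $u_\gamma$ may be assigned arbitrarily.

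When $\beta$ is averaged over a full period, the phase deviation at each point is uniformly distributed over this interval. The mean of its cosine is $c_M=(M/\pi)\sin(\pi/M)$. So there is a $\beta$ for which

$$
\Bigl|\sum_{m=1}^Me^{-i\beta_m}\int_{\Omega_m}u_\gamma^2\,d^3r\Bigr|\ge c_M\|u_\gamma\|^2_\Omega. \tag{10}
$$

*Step 3: an analytic family of potentials.* For $|\zeta|<1$, let $W_\zeta$ take in $\Omega_m$ the constant value

$$
\lambda_m(\zeta)=-i\gamma\,\frac{1+\zeta e^{-i\beta_m}}{1-\zeta e^{-i\beta_m}}. \tag{11}
$$

Let $\Phi(\zeta)$ be the corresponding value of $F$. Since ${\rm Im}\,\lambda_m<0$, the resolvent has norm at most $1/\Gamma$. Thus $\Phi$ is analytic and bounded in the unit disc.

At the center, $W_0=-i\gamma1_\Omega$ and $\lambda_m'(0)=-2i\gamma e^{-i\beta_m}$. The derivative of $F$ with respect to $\lambda_m$ is there $\int_{\Omega_m}u_\gamma^2\,d^3r$. By Eq. (10),

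$$
|\Phi'(0)|\ge2\gamma c_M\|u_\gamma\|^2_\Omega. \tag{12}
$$

On the circle $\zeta=e^{i\alpha}$, the values $\lambda_m=\gamma\cot[(\alpha-\beta_m)/2]$ are *real*, and they are finite except at $M$ points. Away from these points $\Phi$ is continuous up to the circle, and $-{\rm Im}\,\Phi/\pi$ is the absorption $\mu(\alpha)$ for a real local potential.

*Step 4: return to real potentials.* Cauchy's formulas give $\int\Phi e^{-i\alpha}d\alpha=2\pi\Phi'(0)$ and $\int\Phi^*e^{-i\alpha}d\alpha=0$. Subtracting them, we obtain for any real constant $\bar\mu$

$$
\Phi'(0)=-i\int_0^{2\pi}\left[\mu(\alpha)-\bar\mu\right]e^{-i\alpha}\,d\alpha. \tag{13}
$$

Choose $\bar\mu$ as the midpoint of the range of $\mu_W$ for $|W|\le w$. At angles where all $|\lambda_m|\le w$, the bracket is at most $\mu S(\Omega,w)/2$ in modulus. At the other angles it is at most $\mu S(\Omega)$, and these angles have total measure at most $4M\arctan(\gamma/w)\le4M\gamma/w$.

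Multiply Eq. (13) by the phase factor which makes it positive, take the real part, and use $\int_0^{2\pi}|\cos\alpha|\,d\alpha=4$. This yields

$$
|\Phi'(0)|\le2\mu S(\Omega,w)+\frac{4M\gamma}{w}\,\mu S(\Omega). \tag{14}
$$

Now set $\gamma=1/g$. Equations (3) and (9) give $\gamma\|u_\gamma\|^2_\Omega\ge\pi\mu\,p(\Omega)/4\Gamma g$. Combining this with Eqs. (12) and (14), we find

$$
S(\Omega,w)\ge c_M\,\frac{\pi}{4}\,\frac{p(\Omega)}{\Gamma g}-\frac{2M}{gw}\,S(\Omega). \tag{15}
$$

Letting first $w\to\infty$ and then $M\to\infty$ proves Eq. (6). The choice $M=2$, for which $c_2=2/\pi$, proves the lower bound in Eq. (7). ∎

The constant in Eq. (6) is close to the best possible. Let $\Omega$ be the whole space, so that $p(\Omega)=1$, and let $s$ approach an eigenfunction of $H$ with eigenvalue $E$. Then $\mu$ approaches its upper limit $\|s\|^2/\pi\Gamma$, so $S(\Omega)$ cannot exceed 1 in the limit. Hence $\pi/4$ cannot be replaced by any number greater than 1.

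The potentials used for Eq. (7) take only two values in $\Omega$. By Eqs. (7) and (8), the finite strength $w=16\,\Gamma C\,p(\Sigma)/p(\Omega)$ already ensures $S(\Omega,w)\ge p(\Omega)/4$.

### C. Weak changes

For weak real changes, the sensitivity is described by the kernel

$$
K(\mathbf r,E)=\frac{\delta\mu(E)}{\delta V(\mathbf r)}=-\frac1\pi\,{\rm Im}\,u(\mathbf r)^2. \tag{16}
$$

It obeys $|K|\le n/\pi$. It may vanish at a particular energy, for instance at the top of a peak which is merely shifted. Over a window of energies, however, its size is fixed by the density.

**Theorem 2.** *(a) Let $\langle\cdot\rangle$ be the average over a normalized Lorentzian window with center $E$ and half-width $a$. At every point $\mathbf r$,*

$$
\langle K^2\rangle-\langle K\rangle^2=\frac{\langle n^2\rangle-n_{\Gamma+a}^2}{2\pi^2}, \tag{17}
$$

*where $n_{\Gamma+a}$ is the density at energy $E$ for the half-width $\Gamma+a$.*

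*(b) Choose the energy zero so that $H\ge0$, and broaden with a constant mean free path, $z=(k+i\eta)^2$ with $k$ real and $\eta>0$. Let $R>0$ be the distance of $\mathbf r$ from the support of $s$. For every real integrable window $h(k)$ whose transform $\hat h(t)=\int he^{ikt}dk$ vanishes for $|t|\ge4R$,*

$$
\int h\,K^2\,dk=\frac1{2\pi^2}\int h\,n^2\,dk. \tag{18}
$$

Both parts start from $2\pi^2K^2=n^2-{\rm Re}\,u^4$.

For (a), note that $u$ and $Hu=GHs$ are bounded in norm for ${\rm Im}\,z\ge\Gamma$. By the Sobolev inequality, $u(\mathbf r)$ is then a bounded analytic function of $z$ in this half-plane. Let $u_a$ be its value at $E+i(\Gamma+a)$. Poisson's formula gives $\langle u^2\rangle=u_a^2$ and $\langle u^4\rangle=u_a^4$. Therefore

$$
2\pi^2\langle K^2\rangle=\langle n^2\rangle-{\rm Re}\,u_a^4,\qquad 2\pi^2\langle K\rangle^2=|u_a|^4-{\rm Re}\,u_a^4,
$$

and the difference is Eq. (17).

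For (b), the spectral theorem gives

$$
u(\mathbf r)=-\int_0^\infty e^{i(k+i\eta)t}\,v(\mathbf r,t)\,dt,\qquad v=H^{-1/2}\sin(tH^{1/2})\,s. \tag{19}
$$

The function $v$ is continuous, and it grows at most linearly in $t$ by the same Sobolev inequality. It solves $\partial_t^2v=-Hv$, and solutions of this equation propagate with at most unit speed [14]. Hence $v(\mathbf r,t)=0$ for $t<R$. It follows that $u^4$ is the Fourier transform of an integrable fourfold convolution supported in $t\ge4R$. Thus $\int hu^4dk=0$, which proves Eq. (18). ∎

An admissible window is $h=\sin^2[2R(k-k_0)]/(k-k_0)^2$, whose first zeros lie at $k_0\pm\pi/2R$. The limit $4R$ is sharp. For a free electron and a source shrinking to a point, $u\propto e^{i(k+i\eta)R}$, and $\int hu^4dk$ is proportional to $\hat h(4R)$.

Part (b) is mainly useful for potentials without deep core levels, since these would push the energy zero far down. Part (a) has no such limitation.

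### D. Use in calculations

In a muffin-tin code, the partial-wave coefficients of $u$ at site $j$ are obtained by applying the $(j,0)$ block of the scattering-path matrix to the dipole matrix elements. This is the linear system which is already solved for $\mu$. The angular integration and the slowly convergent single-center expansion of Ref. [3] are not needed.

The bound (8) also holds when atoms inside $\Omega$ are moved, removed or replaced (see Appendix A). If $\Omega$ is the exterior of a cluster and $\Sigma$ is its outermost layer, it bounds the finite-cluster error for every possible environment.

The role of the DOS can be seen from a separable change $\lambda|\varphi\rangle\langle\varphi|$ with a real orbital $\varphi$. It changes $F$ by $(\varphi,u)^2/[\lambda^{-1}-(\varphi,G\varphi)]$. As $\lambda$ varies, this traces a circle, as in a Fano resonance [15]. The relative range of the absorption is

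$$
\frac{|(\varphi,u)|^2}{\pi^2\mu\,\rho_\varphi},\qquad \rho_\varphi=-\frac1\pi\,{\rm Im}\,(\varphi,G\varphi). \tag{20}
$$

For an orbital shrinking to a point, this becomes $p(\mathbf r)/\pi\Gamma\rho(\mathbf r)$, where $\rho$ is the local DOS. The DOS thus enters as a divisor, not as a term to be subtracted.

## III. Application to a two-atom cluster

Consider an absorber at the origin and one neighbor at $\mathbf R$, and put $c=\boldsymbol\varepsilon\cdot\hat{\mathbf R}$. Both atoms are spherical muffin tins. As in Ref. [3], scattering and densities are restricted to $\ell\le\ell_{\max}$. We take $\Gamma\to0$ and $E=k^2$, which is the setting in which $P$ was defined.

Let $f_0(x)$ and $f_1(x)$ be the scattering amplitudes of the absorber and the neighbor, as functions of the cosine of the scattering angle. Denote Legendre polynomials by $L_\ell$, and put

$$
Q(x)=\sum_{\ell\le\ell_{\max}}(2\ell+1)\,\nu_\ell\,L_\ell(x).
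$$

Here $\nu_\ell$ is the average, over the neighbor's sphere, of the square of the radial solution which matches $j_\ell\cos\delta_\ell-n_\ell\sin\delta_\ell$.

### A. Fine structure and coherent density

For large $R$, the fine structure has the standard single-scattering form [1]

$$
\chi=-\frac{3c^2}{kR^2}\,{\rm Im}\left[f_1(-1)\,e^{2i(kR+\delta_p)}\right]+O(R^{-3}), \tag{21}
$$

where $\delta_p$ is the $p$ phase shift of the absorber. The average of $n$ over the neighbor's sphere is (Appendix B)

$$
\bar n=\frac{3c^2\mu\,Q(1)}{4kR^2}+O(R^{-3}). \tag{22}
$$

To leading order, the amplitude of $\chi$ is therefore $\bar n/\mu$ times $4|f_1(-1)|/Q(1)$. This factor depends on the kind of atom and on the energy, but not on the geometry. For $c=0$, both $\chi$ and $\bar n$ are $O(R^{-4})$.

### B. Incoherent densities

The density of Ref. [3] on the neighbor tends to $Q(1)$ as $R\to\infty$, although the influence of this atom disappears. For the DOS-subtracted indicator, Appendix B gives

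$$
\Delta P_{\rm DOS}=\frac{1}{R^2}\Bigl\{L_2(c)B+{\rm Re}\bigl[e^{2ikR}\bigl(L_2(c)A_1+c^2A_2\bigr)\bigr]\Bigr\}+O(R^{-3}), \tag{23}
$$

where

$$
\begin{aligned}
B&=-\tfrac32\,Q(1)\int_{-1}^1(1-x^2)\,|f_0(x)|^2\,dx,\\
A_1&=2f_0(-1)\Bigl[\frac{Q(-1)}{ik}+\int_{-1}^1L_2(x)f_1(-x)Q(x)\,dx\Bigr],\\
A_2&=-3\int_{-1}^1x\,f_0(x)f_1(-x)Q(x)\,dx.
\end{aligned} \tag{24}
$$

Equations (21) and (23) oscillate with the same argument $2kR$. This offers a reason for the correspondence which Šipr observed for single-scattering peaks. The correspondence is not general, however, as three cases show.

1. *A decisive atom can be missed.* If the absorber does not scatter, $\Delta P_{\rm DOS}$ is exactly zero for every $R$. Yet the neighbor then generates the whole fine structure.

2. *An unimportant atom can be singled out.* For $c=0$, we have $L_2(c)=-1/2$, and $B<0$ whenever $f_0\not\equiv0$. So $\Delta P_{\rm DOS}$ remains of order $R^{-2}$, as it is for polarization along the bond, while the effect of the neighbor is $O(R^{-4})$.

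3. *Maxima can fall on minima.* Let both atoms scatter only $s$ waves, and take the $s$ component of the density, so that $Q=\nu_0$. The oscillating part of Eq. (23) is then $2\nu_0L_2(c)\,{\rm Im}(f_0e^{2ikR})/kR^2$. Its phase is set by the absorber, whereas the phase of $\chi$ is set by the neighbor. For $f_0=f_1$ and $c=1$, the two are in antiphase.

## IV. Discussion

The coherent density gives a definite meaning to the statement that a spectral feature involves a certain atom. If the photoelectron is found in the sphere of that atom, the absorption at this energy depends on the potential there, by at least the amount (6). If it is absent from a shell around the sphere, nothing inside can matter. Neither statement requires a convergent path expansion.

The lower bounds concern the potential in a region, and the potentials which realize them need not be those of actual atoms. They do not imply that one prescribed modification has an effect. For a rigid displacement of a spherical atomic potential $v_j$, Eq. (4) gives

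$$
\frac{\partial\mu}{\partial\mathbf R_j}=\frac1\pi\,{\rm Im}\int u^2\,\nabla v_j\,d^3r.
$$

This vanishes whenever $u$ has a definite parity about the site, however large the density is.

The upper bound (8) is not optimized. Its constant is large when the mean free path greatly exceeds the thickness of the shell.

For powder averages and degenerate core levels, the upper bounds can be added over the sources. We do not claim the lower bounds in that case, since the contributions of different sources may cancel. We have applied no Fermi cutoff. If the occupied states of the unperturbed $H$ are projected out of $s$, Eqs. (6), (7) and (17) remain valid, because their proofs do not use the support of $s$.

No material-specific calculation has been made here. Section III does not refute the assignments for TiS₂ and TiO₂ in Ref. [3], but it shows that they cannot rest on $\Delta P^{(j)}_{\rm DOS}$ alone.

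## V. Conclusions

The coherent wave emitted by the core orbital defines a normalized photoelectron density which does not depend on a choice of final states. It bounds the sensitivity of the spectrum from below and from above, at each energy and for any structure. The constant in the lower bound is within a factor $4/\pi$ of the best possible. For weak changes of the potential, the same density determines the mean square sensitivity in an energy window.

The DOS-subtracted incoherent density is not a reliable measure of sensitivity, even in the single-scattering regime. Its peaks need not coincide with those of the spectrum.

## Appendix A: Upper bounds

Let $G'$, $u'$ and $F'$ refer to $H'=H+W$. The Dyson equation and reciprocity give

$$
F'-F=(u,Wu)+(Wu,G'Wu).
$$

For $|W|\le w$, the modulus is at most $w(1+w/\Gamma)\|u\|_\Omega^2$. Together with Eq. (3), this proves the upper bound in Eq. (7).

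For Eq. (8), let $\Sigma$ be the shell $r_1<r<r_1+d$ about any center. Choose a piecewise quadratic radial function $\xi$ which equals 1 on the side containing $\Omega$ and 0 on the side containing the source, with $|\xi'|\le2/d$ and $|\xi''|\le4/d^2$. The function

$$
J=(z-H)(\xi u)=2\,\partial_r(\xi'u)+\Bigl(\frac{2\xi'}r-\xi''\Bigr)u \tag{A1}
$$

is supported in $\Sigma$ and does not depend on $W$. Since $(1-\xi)u$ vanishes in $\Omega$, we have $(z-H')(1-\xi)u=s-J$. Hence $u'=(1-\xi)u+G'J$, and reciprocity gives

$$
F'=F+(u',J)=F+\bigl((1-\xi)u,J\bigr)+(J,G'J). \tag{A2}
$$

For real $x$, $|(x+i\Gamma)^{-1}+i/2\Gamma|=1/2\Gamma$. Therefore $\|G'+i/2\Gamma\|=1/2\Gamma$, and all values of $F'$ lie in one disc of radius $\|J\|^2/2\Gamma$. This is an analog of Weyl's disc [16]. It follows that

$$
S(\Omega)\le\frac{\|J\|^2}{\pi\Gamma\mu}=\frac{\|J\|^2}{\Gamma^2\|u\|_\Sigma^2}\,p(\Sigma). \tag{A3}
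$$

We used only that $H'$ is real, self-adjoint and equal to $H$ outside $\Omega$. Changes with Coulomb singularities are thus included.

To estimate $J$, choose $b\ge-E$ such that

$$
-\int V|\psi|^2\le\tfrac12\|\nabla\psi\|^2+b\|\psi\|^2
$$

for all $\psi$ supported in $\Sigma$. Such a $b$ exists under our assumption on $V$. Multiply $(z-H)u=0$ in $\Sigma$ by $\xi'^2u^*$, integrate, and take the real part:

$$
\|\nabla(\xi'u)\|^2+\int V|\xi'u|^2=E\|\xi'u\|^2+\|\xi''u\|^2.
$$

Consequently $\|\nabla(\xi'u)\|^2\le\left[8(E+b)/d^2+32/d^4\right]\|u\|_\Sigma^2$. Inserting this into Eqs. (A1) and (A3) proves Eq. (8) with

$$
C=\frac{16}{\Gamma^2d^2}\left[\sqrt{2(E+b)+\frac8{d^2}}+\frac1{r_1}+\frac1d\right]^2. \tag{A4}
$$

## Appendix B: Expansions for two atoms

The multiple-scattering equations form a finite system. The propagator between the two sites is $e^{ikR}$ times a polynomial in $1/R$ without a constant term. For large $R$, the iteration therefore converges, and the remainders below are uniform in direction.

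Two unit plane waves incident on the neighbor along $\hat{\mathbf k}$ and $\hat{\mathbf k}'$ produce fields whose sphere-averaged overlap is $Q(\hat{\mathbf k}\cdot\hat{\mathbf k}')$. This follows from the addition theorem.

*Coherent density.* An isolated absorber emits a wave proportional to $h_1^{(+)}(kr)\,\boldsymbol\varepsilon\cdot\hat{\mathbf r}$, with total flux $\pi\mu$. At the neighbor, this is to leading order a plane wave of intensity $3c^2\mu/4kR^2$, which gives Eq. (22). For $c=0$, the wave is $O(R^{-2})$ throughout the neighbor's sphere. Both $\bar n$ and $\chi$ are quadratic in it, and are thus $O(R^{-4})$.

*Incoherent density.* By time reversal, we may replace the diffraction states by scattering states incident along $\hat{\mathbf k}$. Let $I(\hat{\mathbf k})$ be the squared dipole matrix element, normalized to unit integral. Let $y(\hat{\mathbf k})$ be the squared modulus of the state, averaged over the neighbor's sphere. The definitions of Ref. [3] read

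$$
P=\int I\,y\,d^2\hat k,\qquad \Delta P_{\rm DOS}=\int\Bigl(I-\frac1{4\pi}\Bigr)y\,d^2\hat k. \tag{B1}
$$

If $f_0\equiv0$, then $y=Q(1)$ for all directions and $\Delta P_{\rm DOS}=0$.

In general, put $x=\hat{\mathbf k}\cdot\hat{\mathbf R}$. The neighbor is reached by the direct wave and by waves traveling along $\hat{\mathbf R}$. Relative to the direct wave, the once- and twice-scattered waves have the amplitudes

$$
\frac{f_0(x)\,e^{ikR(1-x)}}{R}\qquad\text{and}\qquad\frac{f_1(-x)f_0(-1)\,e^{2ikR}}{R^2}.
$$

Hence

$$
\begin{aligned}
y-Q(1)={}&\frac2R\,{\rm Re}\bigl[f_0(x)Q(x)e^{ikR(1-x)}\bigr]\\
&+\frac1{R^2}\Bigl\{Q(1)|f_0(x)|^2+2\,{\rm Re}\bigl[f_1(-x)f_0(-1)Q(x)e^{2ikR}\bigr]\\
&\qquad\quad+{\rm Re}\bigl[q(x)e^{ikR(1-x)}\bigr]\Bigr\}+O(R^{-3}).
\end{aligned} \tag{B2}
$$

The polynomial $q$ describes the curvature of the wave front and does not depend on $R$.

The dipole matrix element is proportional to

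$$
\boldsymbol\varepsilon\cdot\hat{\mathbf k}-\frac{c\,f_1(-x)\,e^{ikR(1+x)}}{R}+O(R^{-2}).
$$

We square it, normalize, and average over the azimuth about $\hat{\mathbf R}$. The oscillating term affects the normalization only at order $R^{-2}$, so the average $\bar I$ satisfies

$$
4\pi\bar I-1=2L_2(c)L_2(x)-\frac{6c^2x}R\,{\rm Re}\bigl[f_1(-x)e^{ikR(1+x)}\bigr]+O(R^{-2}). \tag{B3}
$$

Equation (B1) becomes

$$
\Delta P_{\rm DOS}=\frac12\int_{-1}^1(4\pi\bar I-1)\,[y-Q(1)]\,dx.
$$

For any polynomial $\varphi$, integration by parts gives

$$
\int_{-1}^1\varphi(x)\,e^{ikR(1-x)}dx=\frac{\varphi(-1)e^{2ikR}-\varphi(1)}{ikR}+O(R^{-2}). \tag{B4}
$$

Every term which oscillates with $x$ thus gains a factor $1/R$, and $q$ drops out at order $R^{-2}$. The remaining contributions are as follows.

- The first terms of Eqs. (B2) and (B3) give $2L_2(c)\,{\rm Im}\bigl[f_0(-1)Q(-1)e^{2ikR}-f_0(1)Q(1)\bigr]/kR^2$. The oscillating part is the first term of $A_1$.
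- By the optical theorem, ${\rm Im}\,f_0(1)=(k/2)\int_{-1}^1|f_0|^2dx$. The constant part therefore combines with the $|f_0|^2$ term of Eq. (B2) into $Q(1)\int_{-1}^1(L_2-1)|f_0|^2dx=B$.
- The double-scattering term of Eq. (B2) gives the second term of $A_1$.
- The product of the two $1/R$ terms contains one part whose phase $e^{2ikR}$ is independent of $x$. It gives $A_2$.

This establishes Eqs. (23) and (24).
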